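\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Prob}{{\mathbb{P}}}
\newcommand{\m}{{\tilde{m}}}

\title{Littlewood-Offord inequalities in groups by ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one short proof of both optimal Littlewood-Offord inequalities of
Ju\v{s}kevi\v{c}ius and \v{S}emetulskis for groups. If the values of a random
product are listed from the most likely to the least likely, then the position
of the product in this list stochastically dominates a simple random walk on a
path. This path is the extremal cycle folded in half. The argument applies
directly to steps that take more than two values, and it also confirms a
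conjecture of the same authors.
\end{abstract}

\section{Introduction}

Fix a multiset $V_n=\{g_1,\ldots,g_n\}$ in a group $G$, with no $g_i$ equal to
the identity. Choose $X_i$ to be $g_i$ or $g_i^{-1}$ by independent tosses of a
fair coin. The Littlewood-Offord problem asks how large
$$\rho(V_n)=\sup_{g\in G}\Prob(X_1\ast\cdots\ast X_n=g)$$
can be and, more generally, how likely the product can be to fall into a set of
$k$ points.

For $G=\R$ the estimate $\rho(V_n)=O(n^{-1/2}\log n)$ goes back to Littlewood
and Offord \cite{LO}. Erd\H{o}s \cite{ELO} found the exact maximum
$2^{-n}\binom{n}{\lfloor n/2\rfloor}$, and Kleitman \cite{KLO} extended his
result to normed spaces. Griggs \cite{Griggs} solved the problem for reduced
residues in $\Z_m$ and every $k$. Tiep and Vu \cite{Tiep} considered invertible
complex matrices of order at least $m$, for which they showed that
$\rho(V_n)\leq 141\max\{1/m,1/\sqrt n\}$. The sharp inequality for all groups
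is due to Ju\v{s}kevi\v{c}ius and \v{S}emetulskis \cite{JS}, and our purpose is
to simplify its proof.

We keep the notation of \cite{JS}. The order of $g$, possibly infinite, is
$|g|$. The set $(a,b]_m$ consists of the residues modulo $m$ of the integers in
$(a,b]$, and $\m=2\lceil m/2\rceil$. We write
$$W_n=\varepsilon_1+\cdots+\varepsilon_n,\qquad T_n=\tau_1+\cdots+\tau_n,$$
where the $\varepsilon_i$ are independent uniform signs and
$\tau_i=(1+\varepsilon_i)/2$. An integer is said to lie in a set of residues if
its residue does. The main theorem of \cite{JS} is the following.

\begin{theorem}\label{theo1}
Suppose that $g_1,\ldots,g_n\in G$ all have order at least $m\geq 2$, and that
$X_1,\ldots,X_n$ are independent, with $X_i$ uniform on $\{g_i^{-1},g_i\}$.
Then every $k$-point set $A\subset G$ satisfies
$$\Prob(X_1\ast\cdots\ast X_n\in A)\leq\Prob\bigl(W_n\in(-k,k]_{\m}\bigr).$$
\end{theorem}

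For $k\leq\m/2$, equality holds when all the $g_i$ equal one element $g$ of
order $\m$ and $A=\{g^j: -k<j\leq k,\ j\equiv n \bmod 2\}$. The case $k=1$
leads to the improvement of the Tiep-Vu bound obtained in \cite{JS}.

\begin{corollary}\label{corr}
If every element of $V_n$ has order at least $m\geq2$, then
$$\rho(V_n)\leq\frac{2}{\m}+\sqrt{\frac{2}{\pi n}}
\leq 3\max\Bigl\{\frac1m,\frac1{\sqrt n}\Bigr\}.$$
\end{corollary}

The second theorem of \cite{JS} asks more of the group and less of the steps.
Let $I_{n,k}^m=\bigl(\frac{n-k}{2},\frac{n+k}{2}\bigr]_m$. As $W_n=2T_n-n$, for
every $m\geq 1$ we have
\begin{equation}\label{change}
\Prob\bigl(T_n\in I_{n,k}^m\bigr)=\Prob\bigl(W_n\in(-k,k]_{2m}\bigr).
\end{equation}

\begin{theorem}\label{theo2}
Suppose that every non-identity element of $G$ has order at least $m\geq2$, and
that $X_1,\ldots,X_n$ are independent discrete random elements of $G$ with
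$\Prob(X_i=g)\leq\frac12$ for all $i$ and $g$. Then every $k$-point set
$A\subset G$ satisfies
$$\Prob(X_1\ast\cdots\ast X_n\in A)\leq\Prob\bigl(T_n\in I_{n,k}^m\bigr).$$
\end{theorem}

\textbf{Remark 1.} In \cite{JS} the number $m$ and all finite orders in $G$ are
assumed to be odd. We shall not need to refer to parity. If $G$ is
torsion-free, then $m$ may be taken arbitrarily large, and $k=1$ gives
Erd\H{o}s's bound.

\medskip

The simplest earlier proofs that we know are those of \cite{JS}, which build on
Kleitman's method in the form given in \cite{DJS}. The argument of Griggs
\cite{Griggs} is closely related. Theorem~\ref{theo1} is proved in \cite{JS} by
two exchanges. A point is first moved from $Ag_n$ to $Ag_n^{-1}$, and after the
inductive step the resulting intervals modulo $\m$ are cut and reassembled,
with a check that the pieces do not overlap. The first exchange requires
exactly two equally likely translates of $A$. To prove Theorem~\ref{theo2}, the
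distributions are therefore made finitely supported and rational, decomposed
into two-point distributions by Dirac's theorem on Hamiltonian cycles, and
replaced by extremal components. A second induction follows, with a second
family of intervals.

We look instead at the \emph{rank} of the product, that is, its position when
its values are listed by decreasing probability. The proof rests on one
observation: at least half of the time, the random set $AX_n^{-1}$ is not the
set of the $k$ most likely values of $X_1\ast\cdots\ast X_{n-1}$. It follows
that the rank dominates a simple random walk on a path, and the right hand side
in both theorems is just the distribution function of this walk. Neither
exchange is needed, and the number of values of $X_n$ plays no role. For
Theorem~\ref{theo1}, whose original proof is already short, the gain is in
structure more than in length. For Theorem~\ref{theo2}, the whole reduction and
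the second induction disappear. We also obtain Corollary~\ref{corr} from the
unimodality of the binomial distribution, without the trigonometric sums used
in \cite{JS}.

Several of the ingredients are old. The induction on $n$, in which size $k$ is
compared with sizes $k-1$ and $k+1$, is Kleitman's. The fact that a small set
is moved by an element of large order is used in both \cite{Griggs} and
\cite{JS}. Following the sums of the largest probabilities of a walk from step
to step is the method of Lov\'asz and Simonovits \cite{LS} for mixing times,
and majorization was applied to Littlewood-Offord problems in $\Z_p$ in
\cite{MWW}. Folding a cycle onto a path is a standard device, see
\cite[Chapter 12]{LPW}.

\section{An open problem of Ju\v{s}kevi\v{c}ius and \v{S}emetulskis}

Theorem~\ref{theo1} need not be sharp in a group that has no element of order
$\m$. Section 2 of the arXiv version of \cite{JS} conjectures the following
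refinement, in which we read the two-point distributions as uniform.

\begin{theorem}\label{theo3}
In the setting of Theorem~\ref{theo1}, let $m\geq3$ be odd. Let $m_1$ be the
least even number above $m$ that is the order of an element of $G$, with
$m_1=\infty$ if there is none. Then
$$\Prob(X_1\ast\cdots\ast X_n\in A)\leq
\begin{cases}
\Prob\bigl(W_n\in(-k,k]_{m_1}\bigr)&\text{if } m_1<2m,\\[2pt]
\Prob\bigl(T_n\in I_{n,k}^m\bigr)&\text{if } m_1\geq 2m.
\end{cases}$$
\end{theorem}

The reason is that only the orders of the squares $g_i^2$ matter. For cyclic
groups this can be seen in \cite[Corollary 3]{Griggs}. Once it is noticed, the
induction of \cite{JS} could also be used to prove Theorem~\ref{theo3}.

\section{Proofs}

Write $S_n=X_1\ast\cdots\ast X_n$, with $S_0$ the identity, and let
$\varepsilon$ be a uniform sign independent of all other variables.

\medskip

\textit{\textbf{Proof of Theorem~\ref{theo1}.}}
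Put $q=\m/2$, so that $|g_i^2|\geq q$. The only property of the steps that we
shall use is
\begin{equation}\label{half}
\Prob(AX_i^{-1}=B)\leq\tfrac12\qquad\text{for all $A,B\subset G$ with $0<|A|<q$.}
\end{equation}
If this failed, we would have $Ag_i=Ag_i^{-1}$, and so $A$ would contain a
coset $a\langle g_i^2\rangle$, which has at least $q$ elements.

For $j=1,\ldots,q$ give the label $j$ to the points $j$ and $1-j$ of $\Z_{2q}$.
Around the cycle the labels read
$$q,\ldots,2,1,1,2,\ldots,q.$$
The label $Y_n$ of $W_n$ is thus a simple random walk on $\{1,\ldots,q\}$ that
starts at $1$ and stays put whenever a step would take it outside. The points
with label at most $k$ form the set $(-k,k]_{2q}$, so we have to show that
\begin{equation}\label{goal}
\Prob(S_n\in A)\leq\Prob(Y_n\leq k),\qquad k=|A|.
\end{equation}

This is clear if $n=0$, $k=0$ or $k\geq q$. In the remaining cases we use
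induction on $n$. List the values of $S_{n-1}$ in order of their probabilities
$p_1\geq p_2\geq\cdots$, with $p_j=0$ beyond the end of the list. Let $R$ be
the position of $S_{n-1}$ in the list, and let $B$ be the set of values in the
first $k$ positions. The induction hypothesis gives
$\Prob(R\leq j)\leq\Prob(Y_{n-1}\leq j)$ for all $j$.

Given $X_n$, the probability that $S_{n-1}$ lies in the $k$-point set
$AX_n^{-1}$ is at most $p_1+\cdots+p_k$. If $AX_n^{-1}\neq B$, then one of its
points is outside $B$, and the term $p_k$ can be lowered to $p_{k+1}$. By
\eqref{half} this happens with probability at least $\frac12$. Hence
\begin{align*}
\Prob(S_n\in A)&\leq p_1+\cdots+p_{k-1}+\tfrac12(p_k+p_{k+1})\\
&=\Prob(R+\varepsilon\leq k)\leq\Prob(Y_{n-1}+\varepsilon\leq k)
=\Prob(Y_n\leq k).
\end{align*}
The last equality holds because, for $1\leq k<q$, replacing $0$ by $1$ and
$q+1$ by $q$ does not affect whether a number is at most $k$. \qed

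\medskip

We have thus proved, for every integer $q\geq1$ and all independent discrete
steps satisfying \eqref{half}, that
\begin{equation}\label{general}
\Prob(S_n\in A)\leq\Prob\bigl(W_n\in(-k,k]_{2q}\bigr)
=\Prob\bigl(T_n\in I_{n,k}^q\bigr),
\end{equation}
where the equality is \eqref{change}. For the other two theorems it remains
only to choose $q$.

\medskip

\textit{\textbf{Proof of Theorem~\ref{theo2}.}}
Let $0<|A|<m$. If $Ax^{-1}=Ay^{-1}$, then $A$ contains a coset of
$\langle x^{-1}y\rangle$, which forces $x=y$. So at most one value of $X_i$
gives $AX_i^{-1}=B$. Therefore \eqref{half} holds with $q=m$, and
\eqref{general} applies. \qed

\medskip

\textit{\textbf{Proof of Theorem~\ref{theo3}.}}
If $|g_i|$ is odd or infinite, then $|g_i^2|=|g_i|\geq m$. If it is even, then
$|g_i^2|=|g_i|/2\geq m_1/2$. As in the proof of Theorem~\ref{theo1}, this gives
\eqref{half} with $q=\min\{m,m_1/2\}$, and \eqref{general} covers both
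cases. \qed

\medskip

\textbf{Remark 2.} More generally, \eqref{general} holds in any group provided
that $\Prob(X_i\in xH)\leq\frac12$ for all $i$, all $x\in G$ and all subgroups
$H$ with $|H|<q$. Indeed, for $0<|A|<q$ the set $\{x:Ax^{-1}=B\}$ is either
empty or a left coset of $H=\{h:Ah=A\}$, and $|H|\leq|A|$ because $aH\subset A$
for $a\in A$.

\medskip

\textit{\textbf{Proof of Corollary~\ref{corr}.}}
Let $q=\m/2$, $r=\lceil n/2\rceil$ and $b_j=\Prob(T_n=r+j)$ for $j\in\Z$. The
numbers $b_j$ do not increase as $j$ moves away from $0$ in either direction.
For $l\geq1$ we therefore have
$$q\,b_{lq}\leq b_{(l-1)q+1}+\cdots+b_{lq},$$
and likewise with all indices negated. Adding these inequalities and using
\eqref{general} with $k=1$, we get
$$\rho(V_n)\leq\sum_{l\in\Z}b_{lq}\leq b_0+\frac{1-b_0}{q}\leq b_0+\frac{2}{\m}.$$
By Wallis's inequality,
$b_0=4^{-r}\binom{2r}{r}\leq(\pi r)^{-1/2}\leq\sqrt{2/(\pi n)}$. The second
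inequality of the corollary follows from $2+\sqrt{2/\pi}<3$. \qed

\end{document}
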